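\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\RI}{RI}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
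\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{question}{Question}

\begin{document}
\title[Licci ideals and singularities of residual intersections]{$F$-regularity of licci ideals and the \\ singularities of residual intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every licci algebra, and every residual intersection of a licci ideal, deforms to a strongly $F$-regular ring (to a ring with rational singularities in characteristic zero). In particular, rigid licci algebras of any height are strongly $F$-regular. The proof rests on a property of the Fitting ideals of an ideal and of its canonical module which passes to generic links. For an arbitrary ideal $I$, we then determine exactly when the generic residual intersections have rational or $F$-rational singularities. In characteristic zero, the generic $s$-residual intersection has rational singularities if and only if the multiplier ideal of $I^k$ has projective dimension less than $k$ for $1\le k\le s$.
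\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $I$ be an ideal of height $g$ in a polynomial ring $R$, and let $\fraka$ be generated by $s$ generic combinations of the generators of $I$. The ideal $\RI(s;I)=\fraka:I$ describes what remains of $V(\fraka)$ once $V(I)$ is removed; it is the \emph{generic $s$-residual intersection} of $I$. For $s=g$ it is the generic link $L_1(I)$, and iteration gives the higher generic links $L_n(I)$. An ideal is \emph{licci} if finitely many links lead from it to a complete intersection. Perfect ideals of height two and Gorenstein ideals of height three are the first examples.

The work of Artin--Nagata \cite{AN}, Peskine--Szpiro \cite{PS}, and Huneke--Ulrich \cite{HU87,HU88} made the Cohen--Macaulay property of these constructions a central theme. Much less is known about their singularities. Chardin and Ulrich \cite{CU} proved that general residual intersections of a local complete intersection with rational singularities again have rational singularities. Niu \cite{Niu} characterized the generic links with rational singularities; see \cite{MPRTZ} for prime characteristic. Ishii and Niu \cite{IN} point out that the corresponding problem for residual intersections is open.

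Strong $F$-regularity has been established one family at a time. It is known for the generic link of maximal minors and the generic residual intersections of an ideal of variables \cite{PT}, and for the generic link \cite{Pa} and generic residual intersections \cite{BPW} of submaximal pfaffians. Pandey \cite{Pa} also found a property $\bP$ which makes all higher generic links $F$-pure: the ideal contains $g$ elements whose initial terms are squarefree and pairwise coprime. Two problems emerge from this work.

\begin{question}\leavevmode
\begin{enumerate}
\item Are the generic licci ideals, and all their generic residual intersections, strongly $F$-regular? Do they have squarefree initial ideals?
\item For which ideals do the generic residual intersections have rational, or $F$-rational, singularities?
\end{enumerate}
\end{question}

We answer both. For the first, $\bP$ is not enough (Example \ref{exa:minors}). We replace it by a property $\bQ$ involving one chain of Fitting ideals built from $I$ and a second built from the canonical module of $R/I$. Linkage exchanges the two chains, so $\bQ$ passes to generic links. Our main results are as follows.

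\subsection*{(1)}
If $I$ has $\bQ$, for instance if $I$ is generated by variables, then $\RI(s;L_n(I))$ is strongly $F$-regular for all $n\ge0$ and $s\ge g$. It has a squarefree initial ideal and $F$-pure threshold $s$ (Corollary \ref{cor:main}). Consequently, \emph{every licci ideal in an $F$-finite regular local ring, and every residual intersection of such an ideal, has a strongly $F$-regular deformation} (Theorem \ref{thm:licci}). Rigid licci algebras are themselves strongly $F$-regular, as are their generic links and generic residual intersections (Corollary \ref{cor:rigid}). In characteristic zero, the same statements hold for rational singularities.

In height three and characteristic zero, Guerrieri, Ni, and Weyman identify the rigid licci algebras with patches of Schubert varieties, whose singularities are well understood. They conjecture such a description in greater height \cite{GNW}; see \cite{FNTW} for residual intersections among Schubert varieties. Our proof works in every height and characteristic, and uses no representation theory.

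\subsection*{(2)}
For \emph{any} nonzero proper ideal $I$ in characteristic zero, $\RI(s;I)$ has rational singularities if and only if
\[\pd R/\calJ(I^k)\le k\qquad\text{for } 1\le k\le s,\]
where $\calJ(-)$ denotes the multiplier ideal (Theorem \ref{thm:rational}). In prime characteristic, the same inequalities for certain test ideals characterize the $F$-rationality of $\RI(1;I),\dots,\RI(s;I)$ (Theorem \ref{thm:Frational}).

\subsection*{(3)}
Ulrich \cite{Ul} proved that the $k$-residual intersections of $I$ are Cohen--Macaulay for $k\le s$ if $I$ satisfies $G_s$ and $\pd R/I^j\le g+j-1$ for $j\le s-g+1$. For unmixed ideals that are complete intersections in codimension $s$, we show that replacing $I^j$ by the symbolic power $I^{(j)}$ gives a necessary and sufficient condition for the generic residual intersections to be Cohen--Macaulay (Theorem \ref{thm:CM}). Criteria in terms of the Koszul complex appear in \cite{HVV,BH}.

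\section{Background}

Throughout, $K$ is a perfect field, $R$ is a polynomial ring over $K$, and $\Fitt(M)$ is the zeroth Fitting ideal of a module $M$. Recall that $\Fitt(M)$ annihilates $M$, defines the support of $M$, commutes with base change, and can only grow when $M$ is replaced by a quotient. We attribute to an ideal the singularities of its quotient ring.

\subsection{Linkage and residual intersections}

Let $I$ be an ideal of height $g>0$ in a Gorenstein ring, and let $\frakb\subsetneq I$ be generated by $s\ge g$ elements. The ideal $J=\frakb:I$ is an \emph{$s$-residual intersection} of $I$ if $\height J\ge s$. If $s=g$ and $I$ is unmixed, $J$ is a \emph{link} of $I$. The ideal $I$ satisfies $G_{s+1}$ if $\mu(I_\frakp)\le\height\frakp$ for all primes $\frakp\supseteq I$ of height at most $s$. For a perfect ideal $I$ of height $g$ in a ring $S$, write $\omega_{S/I}=\Ext^g_S(S/I,S)$. This is a faithful $S/I$-module. We use the following results.

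\begin{prop}\label{prop:known}
Let $S$ be a Gorenstein ring and $I$ a perfect ideal of height $g$.
\begin{enumerate}[\quad\rm(1)]
\item \cite{PS} A link $J=\frakb:I$ is perfect of height $g$, with $\omega_{S/I}\cong J/\frakb$ and $\omega_{S/J}\cong I/\frakb$.
\item \cite[Theorems 5.1, 5.3]{HU88} If $S$ is local, $I$ is licci, and $J=\frakb:I$ is an $s$-residual intersection, then $S/J$ is Cohen--Macaulay with canonical module $\Sym^{s-g+1}(I/\frakb)$.
\item \cite[Theorem 3.5]{BV} If $T$ is a Noetherian $S$-algebra and $IT$ is a proper ideal of grade at least $g$, then $IT$ is perfect of grade $g$. A length $g$ projective resolution of $S/I$ remains acyclic after tensoring with $T$.
\end{enumerate}
\end{prop}

We now fix notation. Let $I=(f_1,\dots,f_r)$ be any nonzero proper ideal of $R$, and let $Y$ be an $s\times r$ matrix of indeterminates. Set
\[S_s=R[Y],\qquad a_i=\sum_{j=1}^r Y_{i,j}f_j,\qquad \fraka_s=(a_1,\dots,a_s),\]
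\[\RI(s;I)=\fraka_s:IS_s,\qquad P_s=\fraka_s:(IS_s)^\infty,\qquad A_s=S_s/P_s.\]
In particular, $A_0=R$. If $g=\height I$, then $a_1,\dots,a_g$ is a regular sequence \cite{Ho}. For unmixed $I$, set $L_0(I)=I$ and $L_{n+1}(I)=\RI(g;L_n(I))$. These constructions make sense over any regular ring and commute with flat base change. Adding a redundant generator only adjoins variables, after a linear change of the $Y_{i,j}$. Thus the choice of generators does not affect the singularities.

Once a nonzero $f_j$ is inverted, $a_1,\dots,a_s$ can replace the variables $Y_{1,j},\dots,Y_{s,j}$. So $\fraka_s$ defines a vector bundle over $\Spec R\smallsetminus V(I)$. Therefore $P_s$ is a prime of height $s$, and $A_s$ is smooth away from $V(I)$. We grade $A_s$ by the degree in $Y$; its degree zero part is $R$. Setting rows of $Y$ equal to zero shows that $A_k$ is an algebra retract of $A_s$ for $k\le s$.

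The next lemma allows us to work with $P_s$ in place of $\RI(s;I)$.

\begin{lem}\label{lem:colon}
The equality $\RI(s;I)=P_s$ holds in each of the following cases.
\begin{enumerate}[\quad\rm(1)]
\item The ring $S_s/\RI(s;I)$ is normal, or it is Cohen--Macaulay and $I$ satisfies $G_{s+1}$.
\item The rings $A_0,\dots,A_{s-1}$ are normal, or they are Cohen--Macaulay and $I$ satisfies $G_{s+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first note that if $I$ satisfies $G_{s+1}$ and $k\le s$, then
\begin{equation}\label{eq:geometric}
I(S_k)_\frakq=(\fraka_k)_\frakq\quad\text{for each prime $\frakq\supseteq I$ of $S_k$ with }\height\frakq\le k.
\end{equation}
Indeed, let $\frakp=\frakq\cap R$ and $\mu=\mu(I_\frakp)\le\height\frakp$. If equality fails, then the image of $\frakq$ in $\kappa(\frakp)[Y]$ contains the maximal minors of a generic $k\times\mu$ matrix. This forces $\height\frakq\ge\height\frakp+k-\mu+1>k$.

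(1) The ideals $\RI(s;I)\subseteq P_s$ agree away from $V(I)$. So it suffices to see that no associated prime of $\RI(s;I)$ contains $I$. The ring $S_s/\RI(s;I)$ is graded with degree zero part $R$, and hence has connected spectrum. If it is normal, it is a domain and we are done. If it is Cohen--Macaulay, all associated primes of $\RI(s;I)$ have height $s$, and \eqref{eq:geometric} applies.

(2) It is enough to prove $\fraka_k=IS_k\cap P_k$ for $k\le s$. We use induction, the case $k=0$ being trivial. Let $u\in IS_k\cap P_k$ and
\[B=S_k/P_{k-1}S_k=A_{k-1}[Y_{k,1},\dots,Y_{k,r}].\]
We claim that $u\in a_kB$. The domain $B$ is normal or Cohen--Macaulay, so this may be checked at its height one primes $\frakq$. If $\frakq\not\supseteq I$, then $P_kB_\frakq=a_kB_\frakq$. If $\frakq\supseteq I$, we show that $IB_\frakq=a_kB_\frakq$. Under $G_{s+1}$ this follows from \eqref{eq:geometric}. In the normal case, $\frakq$ has nonzero contraction to $A_{k-1}$, so it is extended from $A_{k-1}$. Its valuation $v$ then satisfies $v(a_k)=\min_jv(f_j)$, as required.

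Thus $u=ca_k+u'$ with $u'\in P_{k-1}S_k\cap IS_k=\fraka_{k-1}S_k$, and $u\in\fraka_k$.
\end{proof}

\subsection{Frobenius splittings}

Let $S$ be a polynomial ring over $K$, of characteristic $p>0$. The \emph{trace map} $\Tr\colon S\to S$ is the additive map satisfying $\Tr(u^pv)=u\Tr(v)$ that sends the product of the $(p-1)$-st powers of all variables to $1$, and the other monomials with all exponents less than $p$ to $0$.

A reduced $F$-finite ring $A$ is strongly $F$-regular provided that, for some nonzerodivisor $c$, the ring $A_c$ is regular and some $A$-linear map $F_*A\to A$ sends $F_*c$ to $1$ \cite[Theorem 5.9(a)]{HH}. Among $F$-finite rings, strong $F$-regularity ascends along regular homomorphisms \cite{Ab} and descends along faithfully flat ones \cite[Theorem 5.5]{HH}. Among excellent $\mathbb Q$-algebras, rational singularities ascend along regular homomorphisms and descend along faithfully flat regular ones, by base change of a resolution. Both kinds of rings are normal and Cohen--Macaulay.

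The following argument is standard; compare \cite{Kn} and \cite[Theorems 3.5, 4.3]{Pa}.

\begin{lem}\label{lem:split}
Let $P$ be a prime of height $s$ in a polynomial ring $S$ over $K$ with a term order. Let $b_1,\dots,b_s\in P$ and $c\in S$. Suppose that $\ini(cb_1\cdots b_s)$ is squarefree and $(S/P)_c$ is smooth over $K$.
\begin{enumerate}[\quad\rm(1)]
\item In prime characteristic, $S/P$ is strongly $F$-regular, and $P$ has $F$-pure threshold $s$ at each point of $V(P)$.
\item In characteristic zero, $S/P$ has rational singularities, and $P$ has log canonical threshold $s$ at each point of $V(P)$.
\item The ideal $\ini(P)$ is squarefree.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b=b_1\cdots b_s$. For (1), choose a term $m$ such that the initial term of $h=mcb$ is the product of all variables. Let $q=p^e$. A monomial not killed by $\Tr^e$ is a multiple of $\ini(h^{q-1})$, and the only such monomial in $h^{q-1}$ is the initial one. Hence $\Tr^e(h^{q-1})=1$. It follows that $b^{q-1}\in P^{s(q-1)}\smallsetminus\frakq^{[q]}$ for every prime $\frakq$. On the other hand,
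\[P^{s(q-1)+1}\subseteq P^{[q]},\]
since $P^{[q]}$ is $P$-primary and $PS_P$ has $s$ generators. This computes the threshold. It also shows that $u\mapsto\Tr(m^{p-1}c^{p-2}b^{p-1}u)$ maps $P$ into $P$. As this map sends $c$ to $1$, we have $c\notin P$, and $S/P$ is strongly $F$-regular.

The same argument applies to a radical ideal whose minimal primes all have height $s$. It therefore applies to the general reductions of $P$ to prime characteristic. So (2) follows from \cite[Theorem 4.3]{Sm} and \cite{HY}. Finally, a prime $P$ of height $s$ has a squarefree initial ideal whenever $\ini(P^{(s)})$ contains a squarefree monomial \cite[Theorem 3.13]{KV}, and $\ini(b)$ is such a monomial.
\end{proof}

\section{The property $\bQ$}

\begin{defn}\label{defn:Q}
Let $I\subset R$ be a perfect ideal of height $g>0$. The pair $(R,I)$ has the property $\bQ$ if there are generators $f_1,\dots,f_r$ of $I$, generators $w_1,\dots,w_t$ of $\omega_{R/I}$, and nonzero elements
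\begin{align*}
\alpha_j&\in(f_1,\dots,f_j) &&\text{for } 1\le j<g,\\
\alpha_j&\in\Fitt\big(I/(f_1,\dots,f_j)\big) &&\text{for } g\le j<r,\\
\beta_j&\in\Fitt\big(\omega_{R/I}/(w_1,\dots,w_j)\big) &&\text{for } 0\le j<t,
\end{align*}
whose product has a squarefree initial term for some term order. We set $\alpha_j=1$ for $j\ge r$.
\end{defn}

Since $\beta_0$ annihilates $\omega_{R/I}$, it lies in $I$. So $\alpha_1,\dots,\alpha_{g-1},\beta_0$ are elements as in $\bP$, except that we do not ask for homogeneity.

\begin{exa}\label{exa:variables}
The ideal $(x_1,\dots,x_g)\subset K[x_1,\dots,x_g]$ has $\bQ$. Take $f_j=x_j$, $t=1$, $\alpha_j=x_j$ for $j<g$, and $\beta_0=x_g$.
\end{exa}

\begin{rmk}
The definition is suggested by the three-armed diagrams of \cite{GNW,FNTW}: there is one element for each node. The antidiagonals in the next proof are modeled on Knutson's splitting of a space of matrices by its corner minors \cite{Kn}. Evaluating alternating forms on the rows of $Y$ is related to the Koszul--Fitting ideals of \cite{BH}.
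\end{rmk}

The main step is to show that generic elements can be placed at the front of the generating sequence.

\begin{lem}\label{lem:front}
Suppose that $(R,I)$ has $\bQ$, and let $s\ge1$. Then $(S_s,IS_s)$ has $\bQ$ with respect to the generating sequence
\begin{equation}\label{eq:sequence}
a_1,\dots,a_s,f_1,\dots,f_r,
\end{equation}
the same elements $w_j$ and $\beta_j$, and suitable elements $\alpha'_1,\dots,\alpha'_{r+s-1}$.
\end{lem}

\begin{proof}
Write $S=S_s$. Let $e_1,\dots,e_r$ be the standard basis of $S^r$, and define $f\colon S^r\to S$ by $f(e_b)=f_b$. The rows $y_i$ of $Y$ satisfy $f(y_i)=a_i$. Fix $j$ with $1\le j<r+s$, and put $m=\min(j,r)$.

We first construct an alternating $m$-linear form $z$ on $S^r$, defined over $R$, such that $z(e_1,\dots,e_m)=\alpha_j$ and, for all $v_1,\dots,v_m\in S^r$,
\begin{equation}\label{eq:member}
z(v_1,\dots,v_m)\in
\begin{cases}
(f(v_1),\dots,f(v_m)) &\text{if } j<g,\\
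\Fitt\big(IS/(f(v_1),\dots,f(v_m))\big) &\text{if } j\ge g.
\end{cases}
\end{equation}
If $j<g$, then $m=j$. Write $\alpha_j=\sum_{i\le j}c_if_i$ with $c_i\in R$, and take
\[z=\sum_{i=1}^jc_i\,e_1^*\wedge\dots\wedge e_{i-1}^*\wedge f\wedge e_{i+1}^*\wedge\dots\wedge e_j^*.\]
Now let $j\ge g$. The module $I/(f_1,\dots,f_m)$ is presented by the last $r-m$ rows of a syzygy matrix of $f_1,\dots,f_r$. Hence
\[\alpha_j=\sum_\nu c_\nu\det(e_1,\dots,e_m,U_\nu),\]
where $c_\nu\in R$ and each $U_\nu$ is a list of $r-m$ syzygies in $R^r$. Take
\[z(v_1,\dots,v_m)=\sum_\nu c_\nu\det(v_1,\dots,v_m,U_\nu).\]
All columns in these determinants are relations on the generators $f_1,\dots,f_r$ of the module $IS/(f(v_1),\dots,f(v_m))$, so \eqref{eq:member} holds.

Put $k=\max(0,j-s)$, which is less than $m$, and define
\[\alpha'_j=z(e_1,\dots,e_k,\ y_{j-k},\ y_{j-k-1},\dots,\ y_{j-m+1}).\]
The images of these $m$ vectors under $f$ are among the first $j$ terms of \eqref{eq:sequence}. By \eqref{eq:member}, the element $\alpha'_j$ lies in the ideal prescribed by Definition \ref{defn:Q}.

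We order the monomials of $S$ as follows. Compare their $Y$-parts lexicographically, with
\[Y_{s,1}>\dots>Y_{s,r}>Y_{s-1,1}>\dots>Y_{s-1,r}>\dots>Y_{1,r},\]
and break ties by the given order on $R$. Multilinearity gives
\[\alpha'_j=\sum_\sigma z(e_1,\dots,e_k,e_{\sigma(k+1)},\dots,e_{\sigma(m)})\prod_{b=k+1}^mY_{j+1-b,\,\sigma(b)},\]
where $\sigma$ runs over the injections $\{k+1,\dots,m\}\to\{k+1,\dots,r\}$. The row index decreases as $b$ increases. So the largest $Y$-monomial occurs for $\sigma(b)=b$, and its coefficient is $\alpha_j\ne0$. Therefore
\[\ini(\alpha'_j)=\ini(\alpha_j)\prod_{i+b=j+1}Y_{i,b}.\]
The antidiagonals of $Y$ partition its entries. Thus the initial term of $\prod\alpha'_j\prod\beta_j$ is that of $\prod\alpha_j\prod\beta_j$ times the product of all entries of $Y$, and it is squarefree.
\end{proof}

\begin{lem}\label{lem:propagate}
If $(R,I)$ has $\bQ$, then so does $(S_g,L_1(I))$.
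\end{lem}

\begin{proof}
Write $S=S_g$ and $L=L_1(I)$. By Proposition \ref{prop:known}(1), $L$ is perfect of height $g$, and
\[L/\fraka_g\cong\omega_{R/I}\otimes_RS,\qquad \omega_{S/L}\cong IS/\fraka_g.\]
Lift $w_1,\dots,w_t$ to $h_1,\dots,h_t\in L$. Generate $L$ by $a_1,\dots,a_g,h_1,\dots,h_t$, and generate $\omega_{S/L}$ by the images of $f_1,\dots,f_r$. Then
\begin{align*}
L/(a_1,\dots,a_g,h_1,\dots,h_j)&\cong\big(\omega_{R/I}/(w_1,\dots,w_j)\big)\otimes_RS,\\
\omega_{S/L}/(f_1,\dots,f_j)&\cong IS/(a_1,\dots,a_g,f_1,\dots,f_j).
\end{align*}
Apply Lemma \ref{lem:front} with $s=g$. For the ideal $L$, the list $\alpha'_1,\dots,\alpha'_{g-1},\beta_0,\dots,\beta_{t-1}$ serves as the $\alpha$'s, and the list $\alpha'_g,\dots,\alpha'_{g+r-1}$ serves as the $\beta$'s. Their product is the one in Lemma \ref{lem:front}.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $(R,I)$ has $\bQ$, and let $s\ge g$. Then $\RI(s;I)$ is a perfect prime ideal of height $s$, and the following hold.
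\begin{enumerate}[\quad\rm(1)]
\item In prime characteristic, it is strongly $F$-regular and has $F$-pure threshold $s$.
\item In characteristic zero, it has rational singularities and log canonical threshold $s$.
\item When formed from the generators in Definition \ref{defn:Q}, it has a squarefree initial ideal.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:front} with any number $k\ge1$ of rows. The elements $\alpha'_1,\dots,\alpha'_k$ lie in $\fraka_k:IS_k\subseteq P_k$, and $\ini(\beta_0\alpha'_1\cdots\alpha'_k)$ is squarefree. Since $\beta_0\in I$, the ring $(A_k)_{\beta_0}$ is smooth. Thus Lemma \ref{lem:split} applies to $P_k$, with $c=\beta_0$. In particular, every $A_k$ is normal and Cohen--Macaulay. Lemma \ref{lem:colon}(2) now gives $\RI(s;I)=P_s$.
\end{proof}

\begin{cor}\label{cor:main}
If $(R,I)$ has $\bQ$, then the conclusions of Theorem \ref{thm:main} hold for $\RI(s;L_n(I))$ for all $n\ge0$ and $s\ge g$. In particular, they hold for $L_n(I)$ for all $n\ge1$. For the assertion on initial ideals, generators are chosen at each step as in Lemma \ref{lem:propagate}.
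\end{cor}

\begin{proof}
By Lemma \ref{lem:propagate} and induction, each $L_n(I)$ has $\bQ$.
\end{proof}

\section{Consequences of the property $\bQ$}

\subsection{$F$-regular deformations of licci ideals and their residual intersections}

Write $\calL_n=L_n((x_1,\dots,x_g))$. By Example \ref{exa:variables}, Corollary \ref{cor:main} applies to these ideals. The fact that they model all licci ideals and their residual intersections goes back to Huneke and Ulrich \cite{HU87,HU88}. We include a proof of the form that we need.

\begin{prop}\label{prop:special}
Let $(T,\frakn)$ be a Gorenstein local $K$-algebra and $I\subset T$ a licci ideal of height $g>0$. Let $J$ be either $I$ or an $s$-residual intersection of $I$. Then there are an ideal $P\subset S=K[X]$, of the form $\calL_n$ or $\RI(s;\calL_n)$ respectively, and a $K$-algebra map $\varphi\colon S\to T$ such that $J=\varphi(P)T$ and $\height J=\height P$.
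\end{prop}

\begin{proof}
A complete intersection is an image of $\calL_0$, and a link is a $g$-residual intersection. So by induction on the number of links, we may assume that $I=\varphi(\calL_n)T$, that $\varphi(\calL_i)\subseteq\frakn$ for $i\le n$, and that $J=\frakb:I$ is an $s$-residual intersection. Let $P=\RI(s;\calL_n)=\fraka_s:\calL_nS$. Extend $\varphi$ to the new variables so that $\varphi(\fraka_s)T=\frakb$, and put $J_0=\varphi(P)T$.

Proposition \ref{prop:known}(3) gives $\Tor_1^S(S/\calL_nS,T)=0$. Therefore $(\calL_nS/\fraka_s)\otimes_ST\cong I/\frakb$, and so
\[\Fitt(I/\frakb)\subseteq J_0\subseteq J.\]
Thus $J_0$ and $J$ have the same radical, and $J_0$ is a proper ideal of grade at least $s$. As $P$ is perfect of grade $s$, Proposition \ref{prop:known}(3) shows that $J_0$ is too, and that $\omega_{T/J_0}\cong\omega_{S/P}\otimes_ST$. The localization of $\calL_nS$ at $\varphi^{-1}(\frakn)$ is licci, so Proposition \ref{prop:known}(2) yields
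\[\omega_{T/J_0}\cong\Sym^{s-g+1}(I/\frakb).\]
The left side is a faithful $T/J_0$-module, while $J$ annihilates the right side. Hence $J=J_0$.
\end{proof}

A local ring $B$ is a \emph{deformation} of $T/J$ if $T/J$ is the quotient of $B$ by a regular sequence.

\begin{thm}\label{thm:licci}
Let $T$ be a regular local ring containing a field. Let $J$ be a licci ideal of $T$, or any residual intersection of a licci ideal.
\begin{enumerate}[\quad\rm(1)]
\item If $T$ is $F$-finite of prime characteristic, then $T/J$ has a strongly $F$-regular deformation.
\item If $T$ is excellent of characteristic zero, then $T/J$ has a deformation with rational singularities.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K$ be the prime field, and take $P\subset K[X_1,\dots,X_N]$ and $\varphi$ from Proposition \ref{prop:special}. Put $t_i=X_i-\varphi(X_i)\in T[X]$ and
\[B=\big(T[X]/PT[X]\big)_{(\frakn,\,t_1,\dots,t_N)}.\]
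The map $K\to T$ is regular, hence so is $K[X]/P\to B$. By Corollary \ref{cor:main}, $B$ is strongly $F$-regular in case (1) and has rational singularities in case (2). In particular, $B$ is Cohen--Macaulay, of dimension $\dim T+N-\height P$. The quotient $B/(t_1,\dots,t_N)=T/J$ has dimension $\dim T-\height P$. So $t_1,\dots,t_N$ is a regular sequence on $B$.
\end{proof}

Note that $J$ need not be reduced or geometric, and that no condition $G_s$ is imposed.

\subsection{Rigid licci algebras}

Let $T$ be a power series ring over $K$. The algebra $T/I$ is \emph{rigid} if all its deformations are trivial. In that case, if $I'\subset T[[\underline t]]$ reduces to $I$ modulo $\underline t$, and $\underline t$ is regular on $T[[\underline t]]/I'$, then an automorphism of $T[[\underline t]]$ carries $I'$ to $IT[[\underline t]]$.

\begin{cor}\label{cor:rigid}
Let $I\subset T$ be a licci ideal of height $g>0$ with $T/I$ rigid. Then $I$, the generic links $L_m(I)$, and the ideals $\RI(s;L_m(I))$ for $m\ge0$ and $s\ge g$ are strongly $F$-regular in prime characteristic. They have rational singularities in characteristic zero.
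\end{cor}

\begin{proof}
Complete the deformation in the proof of Theorem \ref{thm:licci}. This gives a regular homomorphism $K[X]\to T[[\underline t]]$ under which $\calL_n$ extends to a deformation of $I$. After composing with an automorphism, we have $\calL_nT[[\underline t]]=IT[[\underline t]]$.

Let $B$ be the quotient ring of one of the listed ideals. Let $B'$ be the ring obtained from $\calL_n$ by the same construction. Up to adjoining variables, $B\otimes_TT[[\underline t]]$ and $B'\otimes_{K[X]}T[[\underline t]]$ are isomorphic. The assertion holds for $B'$ by Corollary \ref{cor:main}. It ascends to the tensor product, and then descends to $B$.
\end{proof}

The submaximal pfaffians of a generic alternating matrix of odd size define a rigid licci algebra. So the $F$-regularity theorems \cite[Theorem 4.3]{Pa} and, for residual intersections, \cite[Theorem 4.1]{BPW} are special cases. Universal links are localizations of generic links, so we also strengthen the $F$-rationality in \cite[Corollary 4.5]{Pa} to strong $F$-regularity.

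\section{Generic residual intersections of an arbitrary ideal}

In this section, $I$ is any nonzero proper ideal of $R$, and $g=\height I$.

\subsection{A criterion for the Cohen--Macaulay property}

The graded $A_k$-module
\[\omega_k=\Ext^k_{S_k}(A_k,S_k(-k))\]
is torsion-free of rank one. Away from $V(I)$, the Koszul complex on $a_1,\dots,a_k$ resolves $A_k$. It identifies $\omega_k$ with $A_k$ there, preserving degrees. We use this identification to regard $\omega_k$ as a fractional ideal of $A_k$, and we write $W_k$ for its degree zero part. If $g\ge2$, then $W_k$ is an ideal of $R$, because its elements are regular functions on $\Spec R\smallsetminus V(I)$.

\begin{lem}\label{lem:necessary}
Let $k\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item If $A_k$ is Cohen--Macaulay, then $\pd_RW_k\le k-1$.
\item In any case, $\depth(W_k)_\frakp\ge2$ for each prime $\frakp\subset R$ with $\height\frakp>k$.
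\end{enumerate}
\end{lem}

\begin{proof}
Let $F_\bullet$ be a resolution of $A_k$ by finitely generated graded projective $S_k$-modules, with $F_0=S_k$. Let $G^\bullet$ be the degree zero part of $\Hom(F_\bullet,S_k(-k))$. This is a complex of projective $R$-modules with $G^0=0$, with $H^i(G)=0$ for $i<k$, and with $H^k(G)=W_k$. So the cokernel $N$ of $G^{k-1}\to G^k$ has projective dimension at most $k-1$, and $W_k$ is the kernel of $N\to G^{k+1}$. Since $N/W_k$ is torsion-free, (2) follows from the Auslander--Buchsbaum formula and the depth lemma. In case (1), we may choose $F_\bullet$ of length $k$, and then $W_k=N$.
\end{proof}

The next result provides a converse. It uses a complex of Skoda type \cite[\S9.6]{La} and a splitting argument in the spirit of Kov\'acs \cite{Ko}. The splitting spares us from proving that the complex is exact.

\begin{prop}\label{prop:sufficient}
Let $\frakt_0=R,\frakt_1,\dots,\frakt_s$ be ideals of $R$ such that
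\[I\frakt_{k-1}\subseteq\frakt_k\quad\text{and}\quad\pd_R\frakt_k\le k-1\qquad\text{for }1\le k\le s.\]
If $\frakt_sA_s\subseteq\omega_s$, then $A_s$ is Cohen--Macaulay and $\omega_s=\frakt_sA_s$.
\end{prop}

\begin{proof}
Write $S=S_s$, $A=A_s$, and $(-)^\vee=\mathbf R\!\Hom_S(-,S)$; we ignore gradings. The modules
\[C^k=\frakt_k\textstyle\bigwedge^kS^s,\qquad0\le k\le s,\]
form a subcomplex $C$ of the cohomological Koszul complex on $a_1,\dots,a_s$. Since $I^k\subseteq\frakt_k$, the two complexes agree away from $V(I)$. The surjection $C^s\to\frakt_sA$ kills the boundaries, and $\omega_s$ is the lowest nonzero cohomology of $A^\vee$. We thus have a morphism in the derived category
\[u\colon C\longrightarrow\frakt_sA[-s]\longrightarrow\omega_s[-s]\longrightarrow A^\vee.\]

For $k\ge1$, the complex $(C^k[-k])^\vee$ has cohomology only in degrees at most $\pd\frakt_k-k\le-1$. The same is then true of $(C^{\ge1})^\vee$. The triangle
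\[S\longrightarrow C^\vee\longrightarrow(C^{\ge1})^\vee\longrightarrow S[1]\]
shows that $H^i(C^\vee)=0$ for $i>0$, and that $H^0(C^\vee)=S/\frakb$ for some ideal $\frakb$. Away from $V(I)$ we have $\frakb=\fraka_s$, so $\frakb\subseteq P_s$. This gives a morphism
\[v\colon C^\vee\longrightarrow H^0(C^\vee)\longrightarrow A.\]

The composition $v\circ u^\vee\colon A\to A$ is multiplication by an element of $A$. Away from $V(I)$, the complex $C^\vee$ is the Koszul resolution of $A$, the map $v$ is its augmentation, and $u^\vee$ is the inverse of $v$ up to sign. Since $A$ is a domain, $v\circ u^\vee=\pm1$ everywhere. Dualizing, $u\circ v^\vee$ is an automorphism of $A^\vee$ that factors through $\frakt_sA[-s]$. Therefore $\Ext^i_S(A,S)=0$ for $i\ne s$, and the inclusion $\frakt_sA\subseteq\omega_s$ is surjective.
\end{proof}

Below we use that, for $k\ge1$, the conditions $\pd\frakt\le k-1$ and $\pd R/\frakt\le k$ on an ideal $\frakt$ are equivalent. Both hold for $\frakt=R$.

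\subsection{Rational singularities}

Let $\pi\colon X\to\Spec R$ be a log resolution of $I$ that is an isomorphism away from $V(I)$, with $I\mathcal O_X=\mathcal O_X(-E)$. The multiplier ideal $\calJ(I^k)$ is $H^0(X,\mathcal O_X(K_\pi-kE))$, where $K_\pi$ is the relative canonical divisor. By local vanishing, the sheaves $\mathcal O_X(K_\pi-kE)$ have no higher cohomology for $k\ge0$ \cite[\S9.4]{La}.

\begin{thm}\label{thm:rational}
Let $K$ have characteristic zero, and let $s\ge1$. The ring $S_s/\RI(s;I)$ has rational singularities if and only if
\[\pd R/\calJ(I^k)\le k\qquad\text{for }1\le k\le s.\]
\end{thm}

\begin{proof}
We begin with the resolution used in \cite{Niu,IN}. On $X\times\mathbb A^{kr}$, regard $a_1,\dots,a_k$ as sections of the pullback of $\mathcal O_X(-E)$. Since $f_1,\dots,f_r$ generate $\mathcal O_X(-E)$, the zero scheme $Z$ of these sections is a vector bundle over $X$, of codimension $k$. The map $Z\to\Spec A_k$ is thus a resolution of singularities.

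Adjunction identifies $\omega_Z$ with the pullback of $\mathcal O_X(K_\pi-kE)$. Away from $V(I)$, this is the Koszul identification fixed above. The Koszul complex resolves $\omega_Z$ by sums of pullbacks of the sheaves $\mathcal O_X(K_\pi-jE)$ with $0\le j\le k$. By local vanishing, it stays exact on global sections. Hence
\[H^0(Z,\omega_Z)=\calJ(I^k)A_k\subseteq\omega_k.\]
By Kempf's criterion, $A_k$ has rational singularities if and only if it is Cohen--Macaulay and this inclusion is an equality.

Suppose that the inequalities hold. Since $I\calJ(I^{k-1})\subseteq\calJ(I^k)$, Proposition \ref{prop:sufficient} shows that $A_1,\dots,A_s$ have rational singularities. Lemma \ref{lem:colon}(2) then gives $S_s/\RI(s;I)=A_s$.

Conversely, suppose that $S_s/\RI(s;I)$ has rational singularities. It equals $A_s$ by Lemma \ref{lem:colon}(1). Its retracts $A_k$ have rational singularities by Boutot's theorem \cite{Bo}. So $W_k=\calJ(I^k)$ for $k\le s$, and Lemma \ref{lem:necessary}(1) gives the inequalities.
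\end{proof}

\begin{exa}
Let $I$ be generated by a regular sequence of length $g\ge2$, and let $s\ge g$. Then $\RI(s;I)$ has rational singularities if and only if $\lct(I)>g-1$ at every point. Indeed, $R/\calJ(I^{g-1})$ is supported in $V(I)$, so the inequality for $k=g-1$ forces $\calJ(I^{g-1})=R$. In that case Skoda's theorem gives $\calJ(I^k)=I^{k-g+1}$ for $k\ge g$, and these ideals are perfect of height $g$.
\end{exa}

\subsection{$F$-rationality}

Let $K$ have characteristic $p>0$. The dual of Frobenius is a map $\kappa\colon F_*\omega_k\to\omega_k$. There is a smallest nonzero $\kappa$-stable submodule $\sigma_k\subseteq\omega_k$, the parameter test submodule, and it agrees with $\omega_k$ on the regular locus. The ring $A_k$ is $F$-rational if and only if it is Cohen--Macaulay and $\sigma_k=\omega_k$; see \cite{Sm} and \cite[\S8]{ST}.

Call an ideal $\frakt\subseteq R$ \emph{$k$-stable} if $\Tr(I^{k(p-1)}\frakt)\subseteq\frakt$. For generic links, a computation related to the next lemma appears in \cite{MPRTZ}.

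\begin{lem}\label{lem:tau}
There is a smallest nonzero $k$-stable ideal $\tau_k(I)$. It satisfies $\sigma_k=\tau_k(I)A_k$. Moreover, $\tau_0(I)=R$ and $I\tau_{k-1}(I)\subseteq\tau_k(I)$.
\end{lem}

\begin{proof}
Put $a=a_1\cdots a_k$. Comparing the Koszul complexes on $\fraka_k^{[p]}$ and $\fraka_k$ shows that, away from $V(I)$, the map $\kappa$ is induced by $u\mapsto\Tr(a^{p-1}u)$. As a polynomial in $Y$, the element $a^{p-1}$ has degree less than $p$ in each variable. Its coefficients generate $I^{k(p-1)}$, because the multinomial coefficients involved are units. Hence, for each ideal $\frakt\subseteq R$,
\begin{equation}\label{eq:trace}
\Tr(a^{p-1}\frakt S_k)=\Tr(I^{k(p-1)}\frakt)\,S_k,
\end{equation}
where the trace on the left is that of $S_k$ and the trace on the right is that of $R$.

Set $\tau_k=\sigma_k\cap R$. This ideal contains a power of $I$, and it is $k$-stable by \eqref{eq:trace}. Let $\frakt$ be any nonzero $k$-stable ideal. By \eqref{eq:trace}, $(\frakt\cap\tau_k)A_k$ is a nonzero $\kappa$-stable submodule of $\sigma_k$, so it equals $\sigma_k$. Taking degree zero parts gives $\tau_k\subseteq\frakt$. Taking $\frakt=R$ gives $\sigma_k=\tau_kA_k$.

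Since $A_0=R$ is regular, $\tau_0=R$. Finally,
\[I\cdot\Tr\big(I^{(k-1)(p-1)}(\tau_k:I)\big)\subseteq\Tr\big(I^{k(p-1)+1}(\tau_k:I)\big)\subseteq\tau_k.\]
So $\tau_k:I$ is $(k-1)$-stable, and it contains $\tau_{k-1}$.
\end{proof}

\begin{thm}\label{thm:Frational}
Let $K$ have prime characteristic, and let $s\ge1$. The rings $S_k/\RI(k;I)$ are $F$-rational for all $1\le k\le s$ if and only if
\[\pd R/\tau_k(I)\le k\qquad\text{for }1\le k\le s.\]
\end{thm}

\begin{proof}
Since $F$-rational rings are normal, Lemma \ref{lem:colon} shows that the first condition is equivalent to the $F$-rationality of $A_1,\dots,A_s$. If these rings are $F$-rational, then $W_k=\tau_k(I)$ by Lemma \ref{lem:tau}, and Lemma \ref{lem:necessary}(1) gives the inequalities. Conversely, suppose that the inequalities hold. By Lemma \ref{lem:tau} and Proposition \ref{prop:sufficient}, each $A_k$ with $k\le s$ is Cohen--Macaulay and satisfies $\omega_k=\tau_k(I)A_k=\sigma_k$.
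\end{proof}

\begin{exa}\label{exa:W}
Let $I=(x_1,\dots,x_g)\subset K[x_1,\dots,x_g]$ and $k\ge g$. In characteristic zero, $\calJ(I^k)=I^{k-g+1}$. In characteristic $p$, counting degrees of monomials gives
\[\Tr\big(I^{k(p-1)}I^{k-g+j}\big)=I^{k-g+\lceil j/p\rceil}\qquad\text{for }j\ge1.\]
Since $\tau_k(I)$ contains a power of $I$, iteration shows that $\tau_k(I)=I^{k-g+1}$. Now apply Proposition \ref{prop:sufficient} with $\frakt_j=I^{\max(0,\,j-g+1)}$. In every characteristic, we obtain $W_k=I^{k-g+1}$.
\end{exa}

\subsection{Symbolic powers and the Artin--Nagata property}

The next theorem applies, for instance, to the homogeneous ideal of a smooth projective variety of codimension $g\ge2$, for any $s$ with $g\le s<\dim R$.

\begin{thm}\label{thm:CM}
Let $I$ be unmixed of height $g\ge2$, and let $s\ge g$. Suppose that $I_\frakp$ is a complete intersection for every prime $\frakp\supseteq I$ of height at most $s$. The rings $S_k/\RI(k;I)$ are Cohen--Macaulay for all $g\le k\le s$ if and only if
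\[\pd R/I^{(j)}\le g+j-1\qquad\text{for }1\le j\le s-g+1.\]
In that case, the canonical module of $S_k/\RI(k;I)$ is the ideal generated by $I^{(k-g+1)}$.
\end{thm}

\begin{proof}
For $k<g$, the ring $A_k=S_k/\fraka_k$ is a complete intersection and $W_k=R$. Since $I$ satisfies $G_{s+1}$, Lemma \ref{lem:colon} shows that the first condition is equivalent to the Cohen--Macaulayness of $A_1,\dots,A_s$.

We claim that $W_k=I^{(k-g+1)}$ for $g\le k\le s$. By Lemma \ref{lem:necessary}(2), all associated primes of $R/W_k$ have height at most $k$. The same is true of $R/I^{(k-g+1)}$. So it suffices to compare the two ideals at primes $\frakp\supseteq I$ of height at most $k$. A regular sequence generating $I_\frakp$ defines a flat map $K[x_1,\dots,x_g]\to R_\frakp$. The ideal $W_k$ commutes with flat base change and does not depend on the generators of $I$. The claim therefore follows from Example \ref{exa:W}.

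Necessity of the inequalities is now Lemma \ref{lem:necessary}(1). Sufficiency and the last assertion follow from Proposition \ref{prop:sufficient}, with $\frakt_k=W_k$.
\end{proof}

\begin{exa}\label{exa:minors}
Let $I$ be the ideal of maximal minors of a generic $m\times n$ matrix, where $2\le m\le n-2$. It has $\bP$ by \cite[Proposition 4.6]{Pa}. Its height is $g=n-m+1\ge3$, and it is a complete intersection at primes of height less than $2(g+1)$. Moreover, $I^{(2)}=I^2$ and $\pd R/I^2=2g-1>g+1$; see \cite{ABW} and \cite[\S9]{BV}. The generic link of $I$ is Cohen--Macaulay, so Theorem \ref{thm:CM} shows that $\RI(g+1;I)$ is not. Thus $\bQ$ cannot be replaced by $\bP$ in Theorem \ref{thm:main}, even when $R/I$ is strongly $F$-regular.
\end{exa}

\end{document}
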